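\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dens}{dens}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Holomorphic Borcherds products of singular weight for arbitrary lattices of signature $(2,5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the holomorphic automorphic products of singular weight in signature $(2,n)$ for all odd $n\ge5$, with no condition on the lattice or on the principal part of the input. Up to equivalence there are exactly four of them. They all have signature $(2,5)$ and weight $3/2$, and we give their divisors explicitly. In particular, the conjecture of Sun, Wang and Williams on the possible signatures of such products is false. The classification rests on the fact that every nonzero boundary value of such a product is a transform of $\eta^3$.
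\end{abstract}

\section{Introduction}

The multiplicative lift of Borcherds \cite{B98} produces modular forms for an even lattice of signature $(2,n)$ whose zeros and poles lie on rational quadratic divisors. For $n\ge3$ a nonconstant holomorphic modular form has weight at least $\frac n2-1$, the singular weight. Borcherds asked for a classification of the holomorphic products of this weight \cite[Problem 16.2]{B98}.

Scheithauer \cite{S06,S17} and Dittmann \cite{D} obtained classifications for reflective products of square free level. Dittmann, Hagemeier and Schwagenscheidt \cite{DHS} and Opitz and Schwagenscheidt \cite{OS} treated the finitely many simple lattices, assuming that the input has nonnegative principal part. Wang and Williams \cite{WW1} proved that every product of singular weight is reflective and deduced that $n\le20$ or $n=26$. Li and Wang \cite{LW} showed that there are only finitely many such products, without listing them. Sun, Wang and Williams \cite{SWW} found exactly $27$ products on the lattices which split two unimodular hyperbolic planes. These have $n\in\{3,4,6,8,10,12,14,18,26\}$, and it is conjectured after \cite[Corollary 1.8]{SWW} that no other $n$ occurs for any lattice.

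We remove both hypotheses of the main theorem of \cite{OS}, simplicity and nonnegativity, for all odd $n\ge5$. Following \cite{WW1}, we call a nonzero holomorphic modular form of singular weight \emph{special} if it vanishes only on rational quadratic divisors. By an \emph{automorphic product} we mean a modular form some power of which is a Borcherds lift. Two forms are \emph{equivalent} if they agree up to a constant after a similitude of the underlying rational quadratic spaces.

To state the result, let $V=\Q^2\oplus\Q^3\oplus\Q^2$ and $Q(v,x,u)=|x|^2-v\cdot u$, so that $-Q$ has signature $(2,5)$. With $v,x,u$ integral, put
\[
R=\{r=(2v,x,2u):Q(r)=1\},\qquad P=\{r=(4v,x,4u):Q(r)=2\}.
\]
For $r\in R$ exactly one coordinate $x_i$ is odd, and for $r\in P$ exactly one coordinate $x_k$ is even. Reading indices modulo $3$, we define
\[
\chi(r)=(-1)^{v\cdot Ju+x_{i-1}/2}\quad(r\in R),\qquad
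\chi(r)=\Big(\frac{8}{x_{k+1}}\Big)(-1)^{x_k/4}\quad(r\in P),
\]
where $J=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Let $R_{00}\subset R_0\subset R$ be the subsets given by $u\equiv0$ and by $v\cdot u\equiv0\pmod2$, respectively. A superscript $-$ denotes the subset on which $\chi=-1$. We identify a set of vectors with the sum of the divisors $r^\perp$, counting $\pm r$ once.

\begin{Theorem}\label{main}
Let $n\ge5$ be odd. Special modular forms for even lattices of signature $(2,n)$ exist only for $n=5$, and they fall into exactly four equivalence classes. Representatives have the following divisors, where $g$ is the isometry of $V$ defined in Section~\ref{sec:four}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|}
\hline
\text{form}&\text{divisor}\\ \hline\hline
\Psi_1&R^-\\
\Psi_2&R^--R_{00}^-+gR_{00}^-\\
\Psi_3&P^-+R_0^-\\
\Psi_4&P^-+R_0^--R_{00}^-+gR_{00}^-\\ \hline
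\end{array}
\]
All four are automorphic products. Hence they are precisely the holomorphic automorphic products of singular weight in these signatures.
\end{Theorem}

The form $\Psi_1$ is itself the Borcherds lift of an input with integral principal part, which disproves the conjecture above. For the other three forms we prove this only for a power. We do not treat $n=3$ or even $n$.

Let us describe the proof. Since no lattice is given in advance, we cannot use estimates for Eisenstein series as in \cite{OS}. Instead we start, as in \cite{WW2}, from a one-dimensional cusp at which the form does not vanish.

\begin{Theorem}\label{boundary}
Every nonzero boundary value of a special modular form in signature $(2,5)$ is, up to a constant and the action of $\GL_2(\Q)^+$, equal to $\eta(\tau)^3$.
\end{Theorem}

A more precise statement is Theorem~\ref{normal}. As in Conway's work \cite{C}, the simple roots at a cusp can be pictured as spheres in Euclidean space. Theorem~\ref{boundary} forces this configuration to be periodic in a strong sense, and the Weil representation at the prime $3$ imposes sign relations on it. Moving between neighbouring cusps, we reduce every configuration to one of four. The four forms are then constructed from quotients of Jacobi's theta functions.

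Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:fourier} we study Fourier expansions and prove Theorem~\ref{boundary}. Section~\ref{sec:proof} shows that there are at most four classes, and Section~\ref{sec:construction} constructs them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Orthogonal modular forms}

Modular forms are taken for the discriminant kernel of an even lattice and a multiplier system of finite order. From now on we reverse the sign of the quadratic form. We write $e(t)=e^{2\pi it}$ and $q=e(\tau)$.

For $n\ge5$ the rational space can be written as $\Q^2\oplus K\oplus\Q^2$ with $Q(v,x,u)=|x|^2-v\cdot u$ and $K$ positive definite. We call such a splitting a choice of \emph{coordinates}. The tube domain consists of the $Z=(\tau,z,\omega)\in\HH\times(K\otimes\C)\times\HH$ with $\Im\tau\,\Im\omega>|\Im z|^2$. For $r=(v,x,u)$ with $Q(r)>0$, the divisor $r^\perp$ is given by
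\begin{equation}\label{mirror}
v_1\omega+v_2(|z|^2-\tau\omega)+2x\cdot z+u_1\tau+u_2=0 .
\end{equation}
If $v\ne0$, its points satisfy
\begin{equation}\label{height}
\Im\tau\,\Im\omega-|\Im z|^2\le Q(r)(\Im\tau)^2/|v_1-v_2\tau|^2 .
\end{equation}
We change coordinates by the usual action of $\GL_2(\Q)^+$ on $\tau$, by the rational Heisenberg translations $(\tau,z+a\tau+b,\omega+|a|^2\tau+2a\cdot z+t)$, by interchanging $\tau$ and $\omega$, and by similitudes of $K$ combined with a rescaling of $\omega$.

A modular form $\Psi$ of singular weight has an expansion
\[
\Psi(Z)=\sum_\nu a(\nu)e(\langle\nu,Z\rangle),\qquad \nu=(\ell,\lambda,m),\quad\langle\nu,Z\rangle=\ell\tau+2\lambda\cdot z+m\omega,
\]
in which only $\nu$ with $\ell,m\ge0$ and $|\lambda|^2=\ell m$ occur. We call $\nu$ an \emph{exponent} if $a(\nu)\neq0$. The \emph{boundary value} of $\Psi$ is $f(\tau)=\sum_\ell a(\ell,0,0)q^\ell$. Every nonzero exponent occurs in the boundary value for suitable coordinates. By a \emph{cusp} we mean a zero-dimensional one.

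If $\Psi$ is special, we call the components of its divisor \emph{mirrors}. They form finitely many orbits, so they are of the form $r^\perp$ with $r$ in a fixed lattice and $Q(r)$ bounded.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.4]{WW1}}]\label{ww}
A special modular form has simple zeros and changes sign under the reflection in each mirror. These reflections preserve a common lattice.
\end{Theorem}

Let $(\cdot,\cdot)$ be the bilinear form with $(r,r)=2Q(r)$. The product of two such reflections has integral trace. Hence $(r,r')\in\Z$ whenever $r^\perp,r'^\perp$ are mirrors and $r,r'$ are rational vectors with $Q(r)=Q(r')=1$.

\subsection{Theta functions and Borcherds products}

The coefficient of $e(t\omega)$, $t>0$, in a form of singular weight is a theta function
\[
\sum_{x\in K}c(x)\,e\big(t(|x|^2\tau+2x\cdot z)\big),
\]
where $c$ is periodic and supported on a lattice. The group $\SL_2(\Z)$ acts on $c$ through the Weil representation. Here $T$ multiplies $c$ by $e(t|x|^2)$, and $S$ is a Fourier transform with kernel $e(-2t\,x\cdot y)$. The action preserves the mean value of $|c|^2$. Up to scalars of modulus one it is the tensor product of its $p$-adic parts.

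Let $M$ be an even lattice of signature $(5,2)$. An \emph{input} for $M$ is a weakly holomorphic modular form $h(\tau,\gamma)=\sum_{k\equiv-Q(\gamma)}h_\gamma(k)q^k$, $\gamma\in M'/M$, of weight $-3/2$ for the Weil representation, with rational coefficients. Its \emph{divisor} is $\frac12\sum h_\gamma(-Q(\gamma))\gamma^\perp$, summed over $\gamma\in M'$ with $Q(\gamma)>0$. If the principal part is integral, this is the divisor of a meromorphic modular form of weight $h_0(0)/2$, the Borcherds lift of $h$ (see \cite[Theorem 13.3]{B98} and \cite[Theorem 3.22]{Br}).

\subsection{Roots and spheres}

Let $\Psi$ be special. The mirrors with $v_2=0$ are affine hyperplanes. Those with a given direction form a discrete periodic family which is stable under reflection in each member. The family is therefore the zero set of a function $1-c\,e(\langle\alpha,Z\rangle)$ with a root of unity $c$. We call $\alpha$ a \emph{root} and $c$ its \emph{phase}. Let $s_\alpha$ be the linear reflection in $\alpha$. By Theorem~\ref{ww}, for every exponent $\nu$ we have
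\begin{equation}\label{reflect}
s_\alpha\nu=\nu+k\alpha\ \text{ with }\ k\in\Z\setminus\{0\},\qquad a(s_\alpha\nu)=-c^ka(\nu).
\end{equation}
The $s_\alpha$ generate a discrete reflection group $W$ of the cone of imaginary parts. Fix a chamber. The following lemma is a version of an argument of Borcherds \cite{B90}; compare \cite[Theorem 1.4]{SWW}.

\begin{Lemma}\label{weyl}
Suppose that $a(0)=0$. There is an exponent $\rho$ with $s_\alpha\rho=\rho+\alpha$ for all simple roots $\alpha$, and every exponent is a positive integral multiple of a vector in $W\rho$.
\end{Lemma}

\begin{proof}
For $Y$ in the cone, let $\Psi_Y$ be the finite sum of the terms with $\langle\nu,Y\rangle$ minimal. Up to an exponential factor, $\Psi(Z+itY)$ tends to $\Psi_Y(Z)$ as $t\to\infty$. By \eqref{height} and Hurwitz's theorem, the divisor of $\Psi_Y$ consists of the mirrors of the roots with $\langle\alpha,Y\rangle=0$. Inside the chamber $\Psi_Y$ is therefore a single term, whose exponent $\rho\neq0$ does not depend on $Y$. At a generic point of the wall of a simple root $\alpha$ it is this term times $1-c\,e(\langle\alpha,Z\rangle)$. Hence $s_\alpha\rho=\rho+\alpha$.

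Every exponent is conjugate under $W$ to an exponent $\nu$ in the closed chamber. Letting $Y$ tend to $\nu$ in $\langle\nu,Y\rangle\ge\langle\rho,Y\rangle$ shows that the isotropic vectors $\nu$ and $\rho$ are orthogonal. So $\nu=t\rho$. There is at least one root, since $\Psi$ is not a function of one variable. Now \eqref{reflect} gives $t\in\Z$.
\end{proof}

If the boundary value is nonzero, we choose the chamber so that $\rho=\frac1N(1,0,0)$ for some $N>0$. From now on we multiply all exponents and roots by $N$. Since $\rho+\alpha$ is isotropic, a simple root has the form $\alpha=(m|y|^2-1,my,m)$ with $m>0$. We call $m$ its \emph{level} and $y$ its \emph{centre}, and picture it as the sphere of radius $m^{-1/2}$ about $y$. For any $m>0$ and $y\in K$ we put
\[
a_m(y)=a\big(m(|y|^2,y,1)\big)/a(\rho).
\]
The phase of $\alpha$ is $-a_m(y)$. For an exponent of level $m'$ at a point $y'$, the integer in \eqref{reflect} is
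\begin{equation}\label{k}
k=m'\big(|y'-y|^2-1/m\big),
\end{equation}
and $s_\alpha$ acts on $y'$ by inversion in the sphere.

Let $m_0$ be the least level of a simple root and let $X$ be the set of centres of level $m_0$. By Lemma~\ref{weyl}, $X$ is the support of the function $c=-a_{m_0}$, and $|c|=1$ on $X$.

\section{Fourier expansions of special modular forms}\label{sec:fourier}

\begin{Lemma}\label{unary}
Let $n\ge5$ be odd and let $\Psi\ne0$ have singular weight. Then $n=5$, and every boundary value is a linear combination of unary theta series of weight $3/2$. In particular $a(0)=0$ at every cusp.
\end{Lemma}

\begin{proof}
Choose $N$ and a lattice $K_0\subset K$ with $|K_0|^2\subset N\Z$ such that $\Psi$ is fixed by $\tau\mapsto\tau+N$ and by the following elements of the Jacobi group in $(\omega,z)$: the Heisenberg translations by $K_0$, the matrix $T^N$, and its conjugate under $S$. The coefficient of $q^\ell$, $\ell>0$, is given by a function on the discriminant form of $(K_0,\ell|\cdot|^2)$. Its value at $0$ is $a(\ell,0,0)$.

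Let $p\nmid 2N\det K_0$ and $j=\operatorname{ord}_p\ell$. The $p$-part of the discriminant form has order $p^{j(n-2)}$. Suitable powers of the two matrices act trivially on the other parts and generate $\SL_2(\Z/p^j)$. The matrix $\operatorname{diag}(t,t^{-1})$ multiplies the value at $0$ by $(\frac tp)^{j(n-2)}$. Hence $a(\ell,0,0)=0$ if $j$ is odd.

So $f$ is supported on finitely many square classes. It is modular for a congruence subgroup, because it has the same multiplier as a nonzero theta function. By a theorem of Vign\'eras \cite[Th\'eor\`eme 3]{V}, a nonzero form of half-integral weight with these properties has weight $1/2$ or $3/2$ and is a linear combination of unary theta series. Those of weight $3/2$ are cusp forms.
\end{proof}

From now on $\Psi$ is special and $n=5$. We write $\theta_2=\sum_{x\text{ odd}}q^{x^2/8}$, $\theta_3=\sum q^{x^2/2}$ and $\theta_4=\sum(-1)^xq^{x^2/2}$.

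\begin{Lemma}\label{twof}
Up to a constant and $\GL_2(\Q)^+$, a nonzero boundary value $f$ is $\eta^3$ or $\eta^4/\theta_3$.
\end{Lemma}

\begin{proof}
No mirror has $v=0$, since otherwise $f=0$. By \eqref{height} and Hurwitz's theorem, $f$ has no zeros on $\HH$. The part of $f$ supported on one square class is a theta series which vanishes at each cusp at least to the order of $f$, so it is a constant multiple of $f$. We may thus assume that $f=\sum_{x\in\Q}x\varphi(x)q^{x^2/2}$, where $\varphi$ is odd, periodic and supported on a lattice.

The Heisenberg group of the symplectic plane $\Q^2$ acts on such functions by operators $\pi(v)$ with $\pi(v)\pi(v')=e(\frac12\det(v,v'))\pi(v+v')$. Rational lines correspond to cusps, and the line belonging to $\infty$ acts by the characters $e(tx)$. On each line take a generator of the group of those $v$ which fix $\varphi$. These generators have a common fixed vector, so they span a lattice $\Gamma$ of integral covolume $A$. We have $\pi(v)\varphi=\pm\varphi$ for $v\in\Gamma$, with a sign depending only on $v$ modulo $2\Gamma$. Let $j$ be the number of nonzero classes with sign $+$. These classes generate $\Gamma/2\Gamma$, so $j\ge2$.

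By Lemma~\ref{weyl}, at each cusp the leading exponent of $f$ divides all other exponents. So the support of the corresponding transform of $\varphi$ contains a generator of the group that it spans. Transform $f$ so that $\Gamma$ becomes a multiple of $\Z^2$. At the cusp of a primitive $v\in\Gamma$, the leading exponent is then $1/(2A)$ if the sign of $v$ is $+$, and $1/(8A)$ otherwise. By the valence formula the average leading exponent is $1/8$, that is,
\[
\frac13\Big(\frac j{2A}+\frac{3-j}{8A}\Big)=\frac18 .
\]
Hence $A=j+1$. The leading exponents are $\frac18,\frac18,\frac18$ for $j=3$ and $\frac16,\frac16,\frac1{24}$ for $j=2$. These are the exponents of $\eta^3$ and of $\eta^4/\theta_3$, and they determine $f$ up to a constant.
\end{proof}

Let $D_3=\{x\in\Z^3:x_1+x_2+x_3\text{ even}\}$. The next result contains Theorem~\ref{boundary}.

\begin{Theorem}\label{normal}
Every nonzero boundary value is a transform of $\eta^3$. At every cusp there are coordinates with $K=\Q^3$, carrying the standard norm, such that $f$ is a nonzero multiple of $\eta^3$, $N=8$, and
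\[
(m_0,\Lambda)=(1,\Z^3)\quad\text{or}\quad(m_0,\Lambda)=(\tfrac12,D_3).
\]
Here $\Lambda$ is a lattice such that, for each $\Psi|\gamma$ with $\gamma\in\SL_2(\Z)$, we have $X\subset\Lambda$ and $c^8=1$ on $X$.
\end{Theorem}

\begin{proof}
Let $f=\eta^3$, $N=8$ and $G=\SL_2(\Z)$, or let $f=\eta^4/\theta_3$, $N=6$ and let $G$ be the theta group. Rescale $\omega$ and the norm of $K$ so that $m_0=1$. By \eqref{mirror}, the mirrors of level $1$ belong to the vectors
\[
r=\big((1,0),x,(|x|^2-1,u_2)\big),\qquad x\in X,\quad e(u_2/N)=c(x).
\]
They satisfy $Q(r)=1$. Take these vectors for all $\Psi|\gamma$ with $\gamma\in G$, and transport them back by $\gamma$. They have $v\in\Z^2$ and integral inner products. Together with the $(0,0,u)$, $u\in\Z^2$, they span an even lattice, which we enlarge to a maximal one. As their $v$-components span $\Z^2$, a Heisenberg translation turns this lattice into $\Z^2\oplus\Lambda\oplus\Z^2$, with $\Lambda$ maximal in $K$. Then $X\subset\Lambda$ and $c^N=1$ on $X$ for all $\gamma\in G$. Since $S\in G$, the function $c$ is periodic under $N\Lambda^*$, where $\Lambda^*$ is the dual lattice for $2x\cdot y$. In particular $N\Lambda^*\subset\Lambda$.

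Suppose that $N=6$. Fixing the $3$-adic variable in $c$, we get a nonzero function $c_2$ on $E=\Lambda_2/2\Lambda_2^*$, where $\Lambda_2=\Lambda\otimes\Z_2$. Its values have modulus $0$ or $1$. An even ternary lattice has even determinant, so $|E|\le4$. We apply matrices $\gamma$ which are $3$-adically close to $1$. The nonzero values of the transform of $c_2$ then have the modulus of the leading coefficient of $f|\gamma$.

First let $\gamma$ be $2$-adically close to $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Then $f|\gamma$ is a root of unity times $\eta^4/\theta_2$, so this modulus is $\frac12$. The matrix $\gamma$ multiplies the Fourier transform of $c_2$ by $(-1)^{|x|^2}$. So the transform of $c_2$ lives on one coset of $\Lambda_2$, taken modulo $2\Lambda_2^*$. Comparing norms, we find that $|E|=4$ and that $c_2$ is supported at one point. Now let $\gamma$ be $2$-adically close to $S$. The transform of $c_2$ has modulus $\frac12$, whereas $\gamma\in G$ requires modulus $1$. This is a contradiction.

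Hence $N=8$, and $\Lambda$ is unimodular at all odd primes. So $K$ is anisotropic exactly at $2$ and $\infty$, and it is isometric to $\Q^3$ with the norm $|x|^2$ or $\frac12|x|^2$. The maximal lattices in these spaces are isometric to $\Z^3$ and $D_3$, respectively. In the second case we rescale $\omega$ to restore the standard norm. Finally, $\SL_2(\Z)$ is transitive on the cusps of the boundary curve, so the given cusp can be kept at infinity.
\end{proof}

We call such coordinates \emph{normalised}. They stay normalised under $\SL_2(\Z)$, signed permutations, Heisenberg translations with $a,b\in\Lambda$ and $t=0$, and $\omega\mapsto\omega+1/m_0$. For $m\in2^\Z$ we define lattices by
\begin{gather*}
\Lambda_{1/2}=D_3,\qquad\Lambda_1=\Z^3,\qquad\Lambda_{4m}=\tfrac12\Lambda_m,\\
\Pi_{1/2}=8\Z^3+\Z(4,4,4),\qquad\Pi_1=4\Z^3,\qquad\Pi_{4m}=\tfrac12\Pi_m .
\end{gather*}
From here on $\Lambda_m$ always has this meaning. We have $\Lambda_m=\{y\in\Z[\frac12]^3:m|y|^2\in\Z\}$, and $\Pi_m$ is its dual for the pairing $m\,t\cdot y/4$. For $y\in\frac13\Z[\frac12]^3$ let $\iota(y)=\prod_i(\frac{3y_i}3)$, a product of Legendre symbols.

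\begin{Lemma}\label{period}
In normalised coordinates the following hold.
\begin{enumerate}
\item The level $m$ of a simple root is a power of $2$. Its centre $y$ lies in $\Lambda_m$, and $m|x-y|^2\in1+(m/m_0)\Z$ for all $x\in X$.
\item If $m$ is a power of $2$ and $j$ is odd, then $a_{jm}$ is periodic under $\Pi_m$.
\item If $m$ is a power of $2$, $y\in\frac13\Lambda_m$ and $y'-y\in\frac13\Pi_m$, then $\iota(y')a_{3m}(y)=\iota(y)a_{3m}(y')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{k}, both $m_0|x-y|^2-m_0/m$ and $m|x-y|^2-m/m_0$ are integers for all $x\in X$, and $X$ is periodic under $8\Lambda$. Differences of the first expression give $y\in\Z[\frac12]^3$, and hence $m_0/m\in\Z[\frac12]$. Second differences of the other give $128m/m_0\in\Z$. This proves (1).

It follows that all exponents of all $\Psi|\gamma$ have $\ell\in\Z$ and $\lambda\in\Z[\frac12]^3$. So $a_{jm}$ and its Fourier transform are supported on the $y\in\frac1j\Lambda_m$ with $jm|y|^2\in\Z$. This gives (2).

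For $j=3$ the last condition concerns only the $3$-part $\F_3^3$ of $\frac13\Lambda_m/\Pi_m$. Fixing the $2$-part, we get a function on $\F_3^3$ which, like its Fourier transform, is supported on $\{0\}\cup\{\pm1\}^3$. Write its restriction to $\{\pm1\}^3$ as a multilinear polynomial, and let $e_1,e_2,e_3$ be the standard basis. The vanishing of the transform at all $\pm e_i$ and $\pm e_i\pm e_k$ kills the value at $0$ and all monomials except the cubic one. This gives (3).
\end{proof}

\begin{Corollary}\label{unique}
Let $m$ be a power of $2$. The simple roots of level less than $m$ and their phases determine $a_m(y)$ whenever $y$ is congruent modulo $\Pi_m$ to a point inside one of their spheres. In particular, $\Psi$ is determined up to a constant by the simple roots and phases of level at most $8m_0$.
\end{Corollary}

\begin{proof}
These data and $\eta^3$ determine all coefficients of level less than $m$, by Lemma~\ref{weyl} and \eqref{reflect}. Reflection in a sphere lowers the level of the exponents inside it. This gives the first claim. The simple roots of level $m$ correspond to the points of the support of $a_m$ outside all spheres of lower level. For $m\ge16m_0$ the squared covering radius of $\Pi_m$ is less than $1/m_0$, since it is $\frac54$ for $\Pi_8$ and $\frac34$ for $\Pi_{16}$. The second claim follows by induction.
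\end{proof}

\section{The proof of Theorem~\ref{main}: at most four classes}\label{sec:proof}

\subsection{Holes}

For $x\in K$ put $c_x(0)=1$ and $c_x(w)=a_{|w|^2}(x+w/|w|^2)$ for $w\ne0$. Let $Y_x$ be the support of $c_x$. By \eqref{reflect},
\begin{equation}\label{cx}
c_x(w)=c(x+w/m_0)\,c(x)^{|w|^2/m_0-1}\qquad(x\in X).
\end{equation}

We call $x\in K$ a \emph{hole} if it is not in the interior of the sphere of any simple root. For each such sphere through $x$, of level $m$ and centre $y$, we call $w=m(y-x)$ a \emph{wall} at $x$. It satisfies $|w|^2=m$. If its phase is $\zeta$, then \eqref{reflect} reads
\begin{equation}\label{wall}
c_x(w'+kw)=-\zeta^kc_x(w'),\qquad k=1-2w\cdot w'/|w|^2 .
\end{equation}
The vector $(|x|^2,x,1)$ lies in the closed chamber. By Lemma~\ref{weyl}, the exponents which pair minimally with it form the orbit of $\rho$ under its stabiliser $W_x$. So $Y_x$ is the orbit of $0$ under the reflections \eqref{wall}, which generate $W_x$. If we translate $x$ to $0$, the leading coefficient of $\Psi$ as a series in $q$ is
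\begin{equation}\label{leading}
a(\rho)\sum_wc_x(w)\,e\big((|w|^2\omega+2w\cdot z)/8\big).
\end{equation}
This is a theta function, so $Y_x$ is periodic and $W_x$ is an affine Weyl group of rank $3$; compare \cite[Theorem 1.6]{SWW}. The function $c_x$ is a product over the irreducible components. For a component with walls $\pm w$ and phases $\zeta_\pm$ we have
\begin{equation}\label{A1}
c_x(jw)=(-1)^j\zeta_+^{j(j+1)/2}\zeta_-^{j(j-1)/2}\qquad(j\in\Z).
\end{equation}

We now use normalised coordinates. Every $x\in\Lambda\setminus X$ is a hole. Indeed, by Lemma~\ref{period}(1), $m|x-y|^2$ is a nonzero integer for each simple root. The letter $\eps$ always denotes an element of $\{\pm1\}^3$.

\begin{Lemma}\label{signs}
For all $x\in\Z^3$ we have $c_x=1$ on $4\Z^3$ and $c_x(2\eps)=\pm(-1)^{x_1+x_2+x_3}$. The sign does not depend on $x$ and $\eps$, and it is $+$ if $m_0=\frac12$.

If $m_0=1$ and $x\in X$, then $H_x=\{t\in\F_2^3:x+2t\in X\}$ is $\F_2^3$ or a plane $t_i=t_j$, and $t\mapsto c(x+2t)/c(x)$ is a character of $H_x$.
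\end{Lemma}

\begin{proof}
Let $m_0=1$, $x\in X$ and $0\ne t\in\{0,1\}^3$. By Lemma~\ref{period}(2), $c_x(2t)=c(x+2t)c(x)^{4|t|^2-1}$ depends only on $x$ modulo $2$. So $H_x$ is a group. For $t\in H_x$, comparing $x$ with $x+2t$ gives $(c(x+2t)/c(x))^{4|t|^2-2}=1$. The quotient is therefore $\pm1$, and it defines a character.

The matrix $ST^2S^{-1}$ acts on the functions on $(x+2\Z^3)/4\Z^3\cong\F_2^3$. Up to a constant, it multiplies their Walsh transform by $i^{\mathrm{wt}}$, where $\mathrm{wt}$ is the Hamming weight. The image of $c$ has the same norm and the same character under $H_x$, and its values have modulus $0$ or $1$. So it is again supported on one coset of $H_x$. Hence $i^{\mathrm{wt}}$ is a multiple of a character on a coset of $H_x^\perp$. This forces $H_x^\perp$ to be a proper subgroup of the even weight vectors, as claimed.

The first assertions now follow from \eqref{cx} for one point $x\in X$, for both values of $m_0$. For $w\in4\Z^3$, Lemma~\ref{period}(2) shows that $c_x(w)$ is periodic under $x\mapsto x+e_i$. By Lemma~\ref{period}(3) with $m=4$, the value $c_x(2\eps)$ changes sign when we replace $x$ by $x\pm e_i$ and $\eps_i$ by $-\eps_i$.
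\end{proof}

\begin{Lemma}\label{holes}
Let $x\in\Lambda\setminus X$. Then $Y_x$ is periodic under $\Pi_2$. Up to a signed permutation, the walls at $x$ are one of the following, where $b_i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] $\pm b_1e_1$, $\pm b_2e_2$, $\pm b_3e_3$.
\item[(b)] $\pm b(e_1+e_2)$, $\pm b'(e_1-e_2)$, $\pm b_3e_3$, with $b,b'\in\{\frac12,1,2\}$.
\item[(c)] $s$, $s'$, $-s-s'$, $\pm b_3e_3$, with orthogonal $s,s'\in e_3^\perp$ of the same level $\frac12$ or $1$.
\item[(d)] A system of type $A_3^{(1)}$ of level $\frac12$ or $2$.
\item[(e)] $e_1$, $-\frac12(e_1+e_3)$, $\frac12(e_2+e_3)$, $-e_2$.
\end{enumerate}
In (a), (b) and (c) we have $2e_3\in Y_x$. All three $2e_i$ lie in $Y_x$ in case (a), in case (b) with $b,b'\le1$, and in cases (c) and (d) with level $\frac12$. In the other cases of (b) and (c) we have $2e_1,2e_2\notin Y_x$, and in case (d) with level $2$ only one $2e_i$ lies in $Y_x$.
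\end{Lemma}

\begin{proof}
A wall lies in $\Z[\frac12]^3$ and its norm is a power of $2$. So it is a power of $2$ times $\pm e_i$ or $\pm e_i\pm e_j$, and the linear parts of $W_x$ are signed permutations. Since $W_x$ is transitive on $Y_x$, and $Y_x$ contains all $\pm4e_i$ and $2\eps$, it is periodic under $\Pi_2$. Thus $\Pi_2$ preserves the alcoves, which are the Voronoi cells of $Y_x$. It follows that $4\Pi_2$ consists of translations in $W_x$.

The translations of an irreducible component are generated by $h^\vee$ times certain roots, multiplied by powers of $2$, where $h^\vee$ is the dual Coxeter number \cite[Chapter 6]{K}. So $h^\vee$ is a power of $2$. In rank at most $3$, and with the given directions, this leaves $A_1^{(1)}$, $D_3^{(2)}$, $A_3^{(1)}$ and $C_3^{(1)}$. Their orbits are as follows.
\begin{itemize}
\item For $A_1^{(1)}$ with walls $\pm w$ it is $\Z w$.
\item For $D_3^{(2)}$ it is $\{0,s,s',s+s'\}+2\Z(s+s')+2\Z(s-s')$.
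\item For $A_3^{(1)}$ with roots $b(\pm e_i\pm e_j)$ it is $b$ times a translate of the set of permutations of $(2,\pm1,0)$ modulo $4$. The period lattice is $b\Pi_2$.
\item For $C_3^{(1)}$ with short roots $b(\pm e_i\pm e_j)$ it is $b$ times a translate of the set of signed permutations of $(3,2,1)$ modulo $8$. The period lattice is $2b\Pi_2$.
\end{itemize}
All assertions follow from periodicity under $\Pi_2$ and from $m_0\ge\frac12$.
\end{proof}

The next lemma lets us pass from one cusp to another.

\begin{Lemma}\label{move}
Let $x$ be a hole and $t\in\Q$. There are coordinates at another cusp, obtained by an isometry and with $N=8$, and a hole $x'$ with the following properties.
\begin{enumerate}
\item The groups $W_x$ and $W_{x'}$ have the same linear parts.
\item The new Weyl vector $\rho'$ satisfies $|a(\rho')|^2\dens Y_{x'}=|a(\rho)|^2\dens Y_x$.
\item A component with walls $\pm w$ of level $m$ and phases $\zeta_\pm$ becomes a pair of opposite walls of level $16/(o^2m)$, where $o$ is the order of $\zeta_+\zeta_-e(tm/4)$.
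\end{enumerate}
\end{Lemma}

\begin{proof}
Translate $x$ to $0$, and apply $\omega\mapsto\omega+t$ and then $S$ in the variable $\omega$. In \eqref{leading} this replaces $c_x$ by the Fourier transform of $c_x(w)e(t|w|^2/8)$, with kernel $e(-w\cdot w'/4)$. A Heisenberg translation moves a point of the new support to $0$. The corresponding exponent is the Weyl vector of a chamber for which $x'=0$ is a hole.

The mirrors containing the boundary curve $\tau=i\infty$ have not changed, which gives (1). Unitarity gives (2). By \eqref{A1}, a shift by $w$ multiplies the twisted function on $\Z w$ by a constant times a character of order $o$. Its transform is therefore supported on exactly one arithmetic progression, of step $4/(o|w|)$. This gives (3).
\end{proof}

The new coordinates need not be normalised. As $K$ has odd dimension, normalising them multiplies all levels by a rational square.

\subsection{Cusps with $m_0=\frac12$}

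Suppose that $\Psi$ has a cusp with $m_0=\frac12$. We show that this leaves at most two classes. Distinct points of $X\subset D_3$ have squared distance at least $4$, by \eqref{k}. For $x\in X$ put
\[
\delta_k(x)=c_x(2e_k)=c(x+4e_k)/c(x).
\]
This depends only on $x$ modulo $2$, and $8e_k$ is a period of $c$. So $\delta_k(x)\in\{0,\pm1\}$. Lemma~\ref{period}(3) with $m=8$ gives
\begin{equation}\label{24}
\delta_3(x)=c_x(2,2,4)=-c_{x+(\pm1,\pm1,0)}(2,2,-4).
\end{equation}
We use this and the following statements also after signed permutations of the coordinates.

\medskip\noindent\emph{Step 1. The set $X$ is periodic under $4\Z^3$, and no two of its points have squared distance $6$.}

First we show that
\begin{equation}\label{six}
x,\quad x+4e_3,\quad x+(1,1,2)\quad\text{cannot all lie in }X.
\end{equation}
Otherwise, by \eqref{cx}, the function $a_{3/2}$ has the same value $c(x+(1,1,2))c(x)^2\ne0$ at $x+\frac13(1,1,2)$ and at $x+4e_3+\frac13(1,1,-2)$. By Lemma~\ref{period}(3) these values are opposite.

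Suppose that $0\in X$ and $4e_2\notin X$. By \eqref{24} we have $2e_2\notin Y_{(1,0,1)}$. The hole $(1,0,1)$ has the wall $-\frac12(1,0,1)$, so it is of type (e). By symmetry we may assume that its other wall of level $\frac12$ has centre $(2,1,1)\in X$. Then $4e_1\notin X$ by \eqref{six}, so the hole $(0,1,1)$ is of type (e) as well. Hence $X$ contains one of $(\pm1,2,1)$, $(\pm1,1,2)$. With the sign $+$, this point is too close to $(2,1,1)$. With the sign $-$, the hole $(0,1,1)$ has the wall $e_1$, whose centre $(1,1,1)$ lies inside the sphere about $(2,1,1)$. Both are impossible. Now \eqref{six} gives the second claim.

\medskip\noindent\emph{Step 2. We may assume that $X=2\Z\times2\Z\times4\Z$.}

Let $0\in X$, and regard $X\cap2\Z^3$ modulo $4$ as a subset of the cube $\F_2^3$. If a face has a corner in $X$, its centre is a hole with a wall of level $\frac12$. By Step 1 this hole is of type (b) or (c), so the face has an even number of corners in $X$. Hence the subset is a plane or the whole cube.

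Suppose that $x$ and $x'=x+(2,2,0)$ lie in $X$. Evaluating \eqref{24} at their midpoint with \eqref{A1} and Lemma~\ref{signs} gives
\begin{equation}\label{tangent}
(c(x')/c(x))^2=-\delta_3(x).
\end{equation}
Also $\delta_1\delta_2\delta_3=1$, since $(4,4,4)$ is a period. So $0$, $(2,2,0)$ and $(2,0,2)$ cannot all lie in $X$, as the product of the three relations \eqref{tangent} would read $1=-1$. Up to a permutation, the subset is therefore $t_3=0$ or $t_1=t_2$. A point of $X\setminus2\Z^3$ would be the centre of a face with no corner in $X$. Such a face exists only in the first case, and its centre has squared distance $6$ from a point of $X$. So $X\subset2\Z^3$.

The Fourier transform of $c$ is $128^{-1/2}\sum_xc(x)e(-x\cdot y/8)$, summed over $D_3/\Pi_{1/2}$. Each nonzero value is $8^{-1/2}$ times a sum of four terms $c(x)i^{j}$, one for each $x\in X/4\Z^3$. It has modulus $1$. Therefore
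\begin{equation}\label{twotwo}
c^4\text{ cannot take each of the values }\pm1\text{ twice on }X/4\Z^3 .
\end{equation}
Indeed, $|z+e(\frac18)z'|^2=8$ has no solution with $z,z'\in\Z[i]$ and $|z|,|z'|\le2$.

In the case $t_1=t_2$, let $\eps=(1,1,1)$, $x\in X$ and $x'=x+2\eps\in X$. Lemma~\ref{period}(3) with $m=1$ gives $c_{x'}(-\eps)=-c_x(\eps)$. By \eqref{cx} this says $c(x')^4=-c(x)^4$, contrary to \eqref{twotwo}.

\medskip\noindent\emph{Step 3. We may assume that $c$ is periodic under $4\Z^3$, with $c(0)=c(2,0,0)=1$ and $c(0,2,0)=c(2,2,0)=i$.}

The translation $z\mapsto z+b$ multiplies $c(x)$ by $e(x\cdot b/8)$. With this and a translation of $\omega$ we achieve $\delta_1=\delta_2=\delta_3=1$ and $c(0)=1$. By \eqref{tangent}, $c(2,2,0)=\pm i$ and $c(0,2,0)=\pm i\,c(2,0,0)$. By \eqref{twotwo}, $c^4=1$ on $X$. Interchanging $x_1$ and $x_2$ if necessary, and using $b\in2\Z^3$, we get $c(2,0,0)=1$ and $c(0,2,0)=i$. If $c(2,2,0)=-i$, the Fourier transform has the value $2/\sqrt8$ at $0$, which is impossible.

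\medskip\noindent\emph{Step 4. The other simple roots.}

The holes $x\in D_3$ with $x_3\equiv0\pmod4$ are of type (b). Those with $x_3$ odd are of type (c). Their walls $-s-s'$ show that every $y\in\Z^3\setminus D_3$ with $y_3\equiv2\pmod4$ is a centre of level $1$. So the holes in $D_3$ with $x_3\equiv2\pmod4$ are of type (a). None of these holes has a wall of level $2$. By Lemma~\ref{period}(1), a sphere of level $2$ would pass through the corners of a unit square of $\Z^3$. So there is no simple root of level $2$.

Each of the above centres $y$ has the form $y_0+2\eps$, where $y_0$ is the midpoint of two points of $X$ at distance $2$. The reflections in these two spheres carry the exponent of $a_1(y)$ to that of some $c_{y_0}(2\eps')$, which equals $-1$. So the phase at $y$ is determined.

The only other possible centres of level $1$ are the points of $\Omega=(1,1,1)+2\Z^3$. Consider a hole $x$ midway between two neighbouring points of $\Omega$. It has a pair of opposite walls along this segment, of level $1$ or $4$, and the phases of its other walls are already known. So either all points of $\Omega$ are centres or none is. Moreover, $c_x(2\eps)=1$ determines the values $c_x(\pm2e_k)$ in the direction $e_k$ of the segment.

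A centre of level $4$ is the midpoint of a unit edge of $\Z^3$. If the edge has no end in $\Omega$, the midpoint has squared distance at most $\frac54$ from $\Pi_4=2\Z^3$, so Corollary~\ref{unique} applies to it. Two cases remain.

\emph{Case I: no point of $\Omega$ is a centre.} The remaining midpoints are the centres of the above walls of level $4$, and their phases $-c_x(\pm2e_k)$ are known. By Corollary~\ref{unique}, $\Psi$ is unique.

\emph{Case II: all points of $\Omega$ are centres.} The remaining midpoints lie inside their spheres. Since the values $c_x(\pm2e_k)=\zeta_\pm^3\zeta_\mp$ are known, $\Psi$ is determined by the phase $\zeta$ at $(1,1,1)$. The translation $z\mapsto z+2e_3$ fixes $c$ and replaces $\zeta$ by $-\zeta$. So $\zeta^2=1$ gives at most one class.

To treat $\zeta^2\neq1$ we use the following lemma, which applies to both values of $m_0$.

\begin{Lemma}\label{ratio}
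Suppose that, in normalised coordinates, a hole has three pairs of opposite walls of levels $m,m,2^km$, where $k\ge3$ and $m$ is twice a square. Then $m_0=\frac12$ and we are in Case I.
\end{Lemma}

\begin{proof}
Let $x$ be the hole, with walls $\pm w_j$. It is the midpoint of two centres, so it lies in $\Z[\frac12]^3$. Take $x'\in X$ and write $d=x'-x=\sum_jk_jw_j/(4m_0)$. By \eqref{k}, the numbers $m_0|d|^2\pm k_j/2$ are integers. So the $k_j$ are integers with the parity of
\[
2m_0|d|^2=m(k_1^2+k_2^2+2^kk_3^2)/(8m_0).
\]
If they are odd, then $m=4m_0$. This is impossible, since $4$ is a square and since level $2$ does not occur for $m_0=\frac12$. So they are even, and $x\in\Lambda$. By Lemma~\ref{holes} the levels are $\frac12,\frac12,4$. Such a hole occurs only in Case I.
\end{proof}

In Case II consider the hole $x=(1,1,0)$. Both pairs of walls of level $\frac12$ have $\zeta_+\zeta_-=i$. By \eqref{24} we have $c_x(2,2,0)=-1$, so $c_x(\pm2e_3)=-1$. Hence $\zeta^8=1$, and the vertical pair has $\zeta_+\zeta_-=-\zeta^{-2}$. Suppose that $\zeta^2\ne1$. Choose $t\in\Z$ with $e(t/4)=-\zeta^2$. Then $i\,e(t/8)$ has order $4$ or $8$. Lemma~\ref{move} produces a hole with levels $2,2,16$ or $\frac12,\frac12,16$. By Lemma~\ref{ratio} the new cusp belongs to Case I.

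So at most two classes have a cusp with $m_0=\frac12$.

\subsection{Cusps with $m_0=1$}

Now suppose that $m_0=1$ at every cusp. Consider all coordinates with $N=8$ that are obtained from one normalised system by isometries. The least level $\mu$ in such coordinates is a square. Put
\[
\beta=|a(\rho)|^2\mu^{-3/2}.
\]
The substitution $(\tau,tz,t^2\omega)$ multiplies $\mu$ by $t^2$ and $|a(\rho)|^2$ by $t^3$. So $\beta$ depends only on the class of the cusp, and takes finitely many values. We choose normalised coordinates at a cusp where $\beta$ is maximal.

\medskip\noindent\emph{Step 1. No hole in $\Z^3$ has both a pair of walls $\pm e_k$ and a wall of level $2$ or $8$.}

Suppose that a hole has such walls, with $k=3$. It is of type (b) or (c). Let $d$ be the density of $Y_x$ in the plane $e_3^\perp$. Then $d=\frac12$, unless there is a pair of walls of level $8$, in which case $d\in\{\frac14,\frac18\}$.

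Apply Lemma~\ref{move} so that the walls $\pm e_3$ acquire level $16$. Let $d'$ and $\mu$ be the new planar density and the new least level. Then $\mu$ is a power of $4$, and walls in a diagonal direction have level at least $2\mu$. The sides of the planar alcove have distance $|w|/2$ from $0$. This alcove is a rectangle with diagonal sides or a right isosceles triangle, and in each case its area $1/d'$ is at least $2\mu$. On the other hand, the old planar support lies in $\Z^2$, so the new one is periodic under $4\Z^2$. Hence $d'\ge\frac1{16}$ and $\mu\le4$. We obtain
\[
\beta'/\beta=4(d/d')\mu^{-3/2}\ge8d\mu^{-1/2}.
\]
For $d=\frac12$ this contradicts maximality. A pair of level $8$ acquires level at most $2$, so in the other cases $\mu\le1$. Then maximality forces $d=\frac18$, $\mu=1$ and $d'=\frac12$. The new hole has levels $2,2,16$, contrary to Lemma~\ref{ratio}.

\medskip\noindent\emph{Step 2. The set $X$ is periodic under $2\Z^3$, and all holes in $\Z^3$ are of type (a).}

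Let $\{i,j,k\}=\{1,2,3\}$. For $x\in\Z^3$, the condition $2e_k\in Y_x$ depends only on the parity of $x_i+x_j$. Indeed, $Y_x$ is periodic under $\Pi_2$, we have $c_x(-2e_k)=c_{x-e_k}(2e_k)$, and $c_x(2e_i+2e_j)$ is periodic in $x$ under $\Pi_8=2\Z^3+\Z(1,1,1)$.

Suppose that $0\in X$ and $H_0=\{t_1=t_2\}$. By Step 1 the holes $\pm e_3$ are of type (a), and therefore $2e_2\in Y_{e_1}$. The hole $e_1$ has the wall $-e_1$ but not $e_1$. So it is of type (c), in the plane $e_2^\perp$. By symmetry we may assume that it has the wall $e_1+e_3$. The corresponding sphere passes through the point $e_1+e_3$, which is thus a hole with the wall $e_1-e_3$. Since $e_3$ is of type (a), this hole also has the wall $-2e_1$. No case of Lemma~\ref{holes} allows this. Hence $X$ is periodic under $2\Z^3$.

Let $0\in X$. The holes $e_k$ are of type (a) by Step 1, so all $Y_x$ with $x\in\Z^3$ contain all $2e_k$. Every hole in $\Z^3$ is therefore of type (a), or of type (b) with $b=b'=1$. A sphere of level $2$ passes through the four corners of a unit square. So one hole of type (b), say with axis $e_3$, forces all lattice points of its plane $x_3=j$ to be of type (b). Then $j$ is odd, and the hole $je_3$ contradicts Step 1.

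By Lemma~\ref{period}(1), a sphere of level $2$, $4$ or $8$ passes through a point of $\Z^3$. So levels $2$ and $8$ do not occur. By Corollary~\ref{unique}, $\Psi$ is determined by $c$ and the functions $\sigma_k(x)=c_x(2e_k)$ on $\Z^3$.

\medskip\noindent\emph{Step 3. After a permutation, $\sigma_k(x)=s_k(-1)^{x_{k-1}}$ with signs $s_k$.}

By Lemma~\ref{signs} and Step 2, for all $x\in\Z^3$ we have
\[
c_x(-2e_k)=\sigma_k(x),\qquad c_x(2e_i+2e_j)=\sigma_i(x)\sigma_j(x),\qquad\sigma_1\sigma_2\sigma_3=\pm(-1)^{x_1+x_2+x_3}.
\]
So $\sigma_k$ is periodic under $e_k$ and $2\Z^3$, and changes sign under $(1,1,1)$. With $0\in X$ we can therefore write $\sigma_k(x)=s_k(-1)^{x_{k-1}}\lambda_k^{p}$, where $p\in\{0,1\}$ is the parity of $x_i+x_j$. The formula for the product gives $\lambda_1\lambda_2=\lambda_2\lambda_3=\lambda_1\lambda_3=1$. So the $\lambda_k$ are all $1$ or all $-1$. A transposition of coordinates interchanges the two cases.

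\medskip\noindent\emph{Step 4. Any two classes of $X$ modulo $2$ differ in exactly two coordinates.}

No two points of $X$ have distance $1$. So we only have to exclude the case that $X$ consists of the classes of $0$ and $x'=(1,1,1)$. We have $c(x+2e_k)/c(x)=\sigma_k(x)c(x)^4$. By Step 3 these signs agree on the two classes for all $k$ or for no $k$. Applying $T$ interchanges these possibilities, so we may assume that they agree.

The Fourier transform $\frac18\sum_{x\bmod4}c(x)i^{-x\cdot y}$ then takes both of the values $c(0)\pm c(x')i^{j}$ for some $j$. Their squared moduli add up to $4$, so they cannot both lie in $\{0,1\}$.

\medskip\noindent\emph{Step 5. There are at most two classes of forms.}

If $X$ is a single class modulo $2$, we arrange that $X=2\Z^3$ and $c(0)=1$. The translation $z\mapsto z+b$ multiplies $s_k$ by $(-1)^{b_k}$, so we may take all $s_k=1$. Then $c$ is determined, and $\Psi$ is unique.

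Otherwise we look at the holes with at least two pairs of walls of level $1$. A pair $\pm e_k$ whose centres lie in the class of $x\in X$ has $\zeta_+\zeta_-=\xi_k(x)$, where $\xi_k(x)=\sigma_k(x)c(x)^{-2}$ is a fourth root of unity. A pair of level $4$ has $\zeta_+\zeta_-=1$.

Apply Lemma~\ref{move} with $t\in\Z$, so that one pair of level $1$ acquires level $16$. Another pair of level $1$ acquires level $16$, $4$ or $1$, according as the quotient of the two values $\xi$ has order $1$, $2$ or $4$. A pair of level $4$ keeps its level. In terms of the old and new levels,
\[
\beta'/\beta\ \ge\ \big(\min_jm_j'\big)^{-3/2}\prod_j(m_j'/m_j)^{1/2}.
\]
The right-hand side exceeds $1$ if some $m_j'=1$, and also if the new levels are $16,16,4$. So all quotients are $\pm1$. Moreover, if two values $\xi$ at a hole are equal, then the hole has three pairs of level $1$ and all three values are equal.

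Two classes $x$ and $x'=x+e_1+e_2$ of $X$ meet at the holes $x+e_1$ and $x+e_2$. The quotients there are $\xi_1(x)/\xi_2(x')$ and $\xi_2(x)/\xi_1(x')$. By Step 3 they are opposite, so exactly one of them is $1$. Hence $X$ has at least three classes. If it had four, every hole would have three values $\xi$, two of which are equal. Then all quotients would be $1$, which is false.

So we may assume that $X$ consists of the classes of $e_1,e_2,e_3$, and that the three values at the hole $0$ are equal. Translating $\omega$ and $z$, we arrange $s_1=s_2=s_3=1$ and $c(e_1)=1$. Then $c(e_k)^2=1$. The translation $z\mapsto z+2e_k$ changes the sign of $c$ on the class of $e_k$ only, and fixes the $\sigma_j$. So we may take all $c(e_k)=1$, and $\Psi$ is unique.

\medskip
Together with Lemma~\ref{unary}, this shows that there are at most four classes of special forms for odd $n\ge5$.

\section{The four automorphic products}\label{sec:construction}

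We return to the notation of the introduction. We say that a divisor is \emph{of weight $k$} if it is a rational combination of divisors of inputs for lattices in $(V,Q)$ or $(V,2Q)$, and the same combination of the numbers $h_0(0)/2$ equals $k$.

Such a divisor is the divisor of a single input. Indeed, an input for a lattice induces one for each sublattice. Also, if $h$ is an input for $M$, then
\[
1_{M'}(\gamma)h(2\tau,\gamma)+\sum_{b=0,1}e(2bQ(\gamma))\,h\Big(\frac{\tau+b}2,2\gamma\Big),\qquad\gamma\in\tfrac12M'/M,
\]
is an input for $M(2)$ with three times the divisor and weight. It is the trace from $\Gamma_0(2)$ of the first term, as for the operator $V_2$ of \cite{EZ}. The domain is simply connected, so we can extract roots. Hence an effective integral divisor of weight $3/2$ is the divisor of a holomorphic automorphic product of singular weight.

\subsection{Some inputs}

Let $M=(\Z^7,2Q)$. Its dual consists of the vectors $r/4$ with $r=(2v,x,2u)$ and $v,x,u$ integral. So $M'/M$ is the set of $(w,x)$ with $w=(v,u)\in\F_2^4$ and $x\in(\Z/4)^3$. On $\Z/4$ and $\F_2^4$ we define
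\[
E_2=\frac{1_{\rm odd}}{\theta_2},\quad E_3=\frac{1_{\{0\}}+1_{\{2\}}}{\theta_3},\quad E_4=\frac{1_{\{0\}}-1_{\{2\}}}{\theta_4},\qquad
\psi_2=1_{\{0\}},\quad\psi_3=\tfrac14(-1)^{v\cdot u},\quad\psi_4=\tfrac14 .
\]
Under the Weil representations, in weights $-1/2$ and $0$, the matrix $T$ interchanges the indices $3$ and $4$, and $S$ interchanges $2$ and $4$. For the $E_a$ this is the classical transformation law of the quotients $\theta_a(\tau,z)/\theta_a(\tau,0)$.

Write $E_{abc}=E_a(x_1)E_b(x_2)E_c(x_3)$ and $F_{ab}=E_{aab}+E_{aba}+E_{baa}$. For a permutation $(a,b,c)$ of $(2,3,4)$, let $\phi_{abc}$ be the Hauptmodul for $\Gamma(2)$ with the values $0,1,\infty$ at the cusps where $\theta_a,\theta_b,\theta_c$ vanish. Thus $\phi_{342}=\theta_3^4/\theta_2^4$ and $\phi_{432}=-\theta_4^4/\theta_2^4$. Let $p$ be a function on $\F_2^4$ such that $S$, like $T$, interchanges $p$ and $(-1)^{v\cdot u}p$. Put $p_{abc}=p$ for even permutations and $p_{abc}=(-1)^{v\cdot u}p$ for odd ones. Summing over all permutations, we obtain the inputs
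\[
h_1=4\sum\phi_{abc}\,\psi_c\,(F_{ab}-E_{aaa}),\qquad h_2=2\sum\psi_aF_{ab},\qquad h[p]=\sum p_{abc}E_{abc}.
\]
Since $J^{-1}=J+1$ over $\F_2$, we may take for $p$ the function $p_0=(-1)^{v\cdot Ju}$. We may also take its restriction to $\{v\cdot u=0\}$ or to $\{u=0\}$, both of which are invariant under $S$ and $T$.

The classes of the vectors $r/4$ with $r\in R$ satisfy $(x_j+x_k)/2\equiv v\cdot u\pmod2$, where $x_j,x_k$ are the even coordinates. Let $1_R$ be the characteristic function of the classes with one odd coordinate which satisfy this congruence. Let $1_P$ be that of the classes with $w=0$ and $x$ a permutation of $(\pm1,\pm1,0)$. Inserting $\theta_2=2q^{1/8}+O(q^{9/8})$ and $\theta_{3},\theta_4=1\pm2q^{1/2}+O(q^2)$ gives the following data.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c}
\text{input}&\text{principal part}&\text{constant term at }0\\ \hline
h_1&q^{-1/8}1_R-2q^{-1/2}1_{\{(0,(2,2,2))\}}&6\\
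h_2&q^{-1/4}1_P+\frac12q^{-1/8}(-1)^{v\cdot u}1_R&3\\
h[p]&q^{-1/8}p(w)(-1)^{x_{i-1}/2}1_R&0
\end{array}
\]
The term $q^{-1/2}$ contributes no divisor, because $Q(r)\equiv12\pmod{16}$ on its class. So $R$ is of weight $3$, and $P+R_0-\frac12R$ is of weight $3/2$. The divisors $\chi R$, $\chi R_0$ and $\chi R_{00}$, in which $r^\perp$ has multiplicity $\chi(r)$, are of weight $0$.

Next take the lattice of all $(v,2x,u)$, with the form $Q$. Its dual consists of the $r/4$ with $r=(4v,x,4u)$, and its discriminant group is $(\Z/8)^3$. Divide each of the functions $1_{\rm odd}$, $(\frac8\cdot)$ and $1_{\{0\}}-1_{\{4\}}$ on $\Z/8$ by its theta series, formed with $q^{x^2/16}$. These series are $\theta_2(\tau/2)$, a multiple of $\theta_2((\tau+1)/2)$, and $\theta_4(2\tau)$, so they have no zeros. The three quotients are again permuted by $S$ and $T$. Twice the sum of their six tensor products is an input with constant term $0$ and divisor $\chi P$. So $\chi P$ is of weight $0$.

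\subsection{The divisors}\label{sec:four}

It follows that
\[
R^-=\tfrac12(R-\chi R)\qquad\text{and}\qquad P^-+R_0^-=\tfrac12(P+R_0-\chi P-\chi R_0)
\]
are of weight $3/2$. This gives $\Psi_1$ and $\Psi_3$. The form $\Psi_1$ is the Borcherds lift of $\frac12(h_1-h[p_0])$, whose principal part is integral.

Let $I$ be the lattice of all $(v,x,2u)$. With $r\cdot r'=\frac12(r,r')$ it is odd unimodular, with characteristic vector $\kappa=(0,(1,1,1),0)$. The classes of even norm in $I/2I$ form a quadratic space $U$ of dimension $6$ over $\F_2$, with the form $Q/2$. It is an orthogonal sum $A\oplus A'\oplus A''$ of anisotropic planes, where $A=\{v=u=0\}$. Each nonsingular class contains a vector with $Q=2$. The reflections in these vectors induce all transvections of $U$, which generate $O(U)$. So by Witt's theorem there is an isometry $g$ of $I$ which preserves the domain and maps $A$ to $A'$.

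For $B\subset U$ let $[B]$ be the divisor of the $r\in I$ with $Q(r)=1$ and $r+\kappa\in B$. Note that $r+\kappa$ is nonsingular. We have $R_{00}=[A]$, and $R=[B^\perp]$ for the totally singular plane $B=\{v=x=0\}$. So $[B^\perp]$ is of weight $3$ for every totally singular plane $B$.

A nonsingular vector of $U$ has one or three nonzero components. Let $C$ be the set of those with three. The nine nonzero singular vectors of $A'\oplus A''$ are partitioned by three totally singular planes $B_1,B_2,B_3$, and
\[
[B_1^\perp]+[B_2^\perp]+[B_3^\perp]=3[A]+[C].
\]
The same holds with $A$ and $A'$ interchanged. So $[A']-[A]$ is of weight $0$, and therefore so is
\[
gR_{00}^--R_{00}^-=\tfrac12\big([A']-[A]-g(\chi R_{00})+\chi R_{00}\big).
\]
Adding this to the divisors of $\Psi_1$ and $\Psi_3$ gives effective divisors of weight $3/2$. This yields $\Psi_2$ and $\Psi_4$.

\subsection{The four forms are inequivalent}

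As $V$ has odd dimension, a similitude of $V$ is a rational multiple of an isometry. The forms $\Psi_3$ and $\Psi_4$ have mirrors $r^\perp$ with $Q(r)=2$, while all mirrors of $\Psi_1$ and $\Psi_2$ have $Q(r)$ a square.

Now consider the relation ``$r\cdot r'$ is odd'' on the mirrors with $Q(r)=1$. On $R$ it says that the odd coordinates $x_i$ have the same index. So it is transitive for $\Psi_1$ and $\Psi_3$.

Let $r=(v,x,2u)\in gR_{00}^-$. Then $x\equiv(1,1,1)\pmod2$. Choose a primitive $u'\in\Z^2$ with $v\cdot u'$ even, and $v'\in2\Z^2$ with $v'\cdot u'=2$. The vectors
\[
r_1=(2v',(1,2,2),2u'),\qquad r_2=(2v',(2,1,2),2u')
\]
lie in $R_0^-\setminus R_{00}$. Both $r\cdot r_1$ and $r\cdot r_2$ are odd, but $r_1\cdot r_2=0$. So the relation is not transitive for $\Psi_2$ and $\Psi_4$.

Hence the four forms are pairwise inequivalent. In view of Section~\ref{sec:proof}, this proves Theorem~\ref{main}.\qed

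\end{document}
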